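\documentstyle[twocolumn,aps,amssymb]{revtex}
\begin{document}
\draft
\tolerance = 10000

\twocolumn[\hsize\textwidth\columnwidth\hsize\csname @twocolumnfalse\endcsname

\title{Link distributions of networks growing at bounded diameter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which link distributions a growing network can keep while its diameter stays bounded. One explicit condition is necessary and sufficient, and it is the same for random wiring as for the best wiring. It forces the mean degree to diverge, and we find the slowest possible rate. If the distribution is kept up to rounding and all distances are at most $D\ge3$, the least mean degree at size $N$ is $\alpha_D(N)+O(1)$, where $\alpha_3\approx\log\log N$, $\alpha_4\approx\log^*N,\dots$ is the inverse Ackermann hierarchy. Under random wiring the least rate is $\exp\Theta(\alpha_D(N))$. The distribution need not be scale-free. If it is, and the mean degree is $N^{o(1)}$, its exponent is exactly $2$.
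\end{abstract}
\vskip0.1in ]

Measurements on metabolic networks \cite{jeong}, the Internet backbone \cite{la} and citation graphs \cite{lkf} indicate that distances in a network need not increase with its size. Puniyani and Lukose \cite{pl} proposed to read this as a constraint on growth. They argued that a random graph which keeps both its diameter and the form of its link distribution must be scale-free, $p_k\sim k^{-\gamma}$, with $\gamma$ between $2$ and $3$. Lukose and Adamic \cite{la} refined the calculation. Both papers rest on an approximate formula for the diameter \cite{nsw}.

That formula is now known to fail in this range. For $2<\gamma<3$ distances are of order $\log\log N$ \cite{cl,ch,hhz}, even when the degrees are cut off at a power of $N$ \cite{hk}. For $1<\gamma<2$ typical distances in random graphs are bounded \cite{ehhz}. More generally, uniformly integrable degrees keep a typical neighborhood of fixed radius bounded in size \cite{bls}, so a finite mean degree is incompatible with bounded distances. These results treat power laws, or give a qualitative obstruction. They do not say which distributions the constraint allows, or how heavy a tail a given diameter requires.

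In this paper we answer both questions, with no regularity assumption on the distribution, for arbitrary as well as random wiring. The second answer involves the inverse Ackermann functions known from superconcentrators and spanners of bounded depth \cite{ddpw,as,lms}. In those problems the functions measure the cost of a single graph. Here any single size can be handled by a star, and the cost arises because one distribution has to serve at all sizes.

We begin with the definitions. Logarithms are to base $2$, and implied constants may depend on everything except the variables that tend to infinity.

A {\it growing network} consists of a graph on $N$ nodes, possibly random, for every large $N$. Loops and multiple links are allowed unless the graph is called simple. A directed network is treated by forgetting directions, which can only shorten distances. A {\it stub} is one end of a link, and $M_1$ is the expected mean degree.

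A {\it link distribution} is a probability distribution $p_k$ on $k\ge1$. Its {\it truncated mean} is
\begin{equation}
m(x)=\sum_{k\le x}kp_k ,
\end{equation}
and $m(x)=o(x)$ by dominated convergence. For an interval $I$ we write $p\,I=\sum_{k\in I}p_k$ and $\mu I=\sum_{k\in I}kp_k$.

Let $N_k$ be the expected number of nodes of degree at least $k$. The network {\it keeps the form} $p$, with distortion $C\ge1$, if there are integer cutoffs $1\le K=k_c(N)\le N$ such that
\begin{equation}
C^{-1}Np[k,K]-2\le N_k\le CNp[k,K]\quad(k\ge2).\label{form}
\end{equation}
This covers degrees sampled from $p$ conditioned on $k\le K$. It also covers, with $C=1$, the {\it rounded sequence}, in which $N_k=\lfloor Np[k,K]\rfloor$ for $k\ge2$ and all other nodes have degree one.

The {\it random graph} with a prescribed degree sequence pairs the stubs uniformly. If their number is odd, one stub of a node of least degree is dropped.

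The {\it $(D,\delta)$ constraint}, with $\delta>0$, requires that for all large $N$ two independent uniform nodes $u,v$ be within distance $D$ with probability at least $\delta$. A bound $\bar D$ on the average distance, which is the diameter of \cite{pl}, implies the constraint with $D=\lfloor\bar D\rfloor$ and $\delta=1-\bar D/(D+1)$.

The {\it Ackermann hierarchy} is $\Phi_0(x)=2x$, $\Phi_1(x)=x^2$ and $\Phi_r(n)=\Phi_{r-2}^{(n)}(2)$, where the superscript denotes iteration. Thus $\Phi_2(n)=2^{n+1}$ and $\Phi_3(n)=2^{2^n}$. Its inverses are
\begin{equation}
\alpha_r(x)=\max\{n:\Phi_r(n)\le x\}.
\end{equation}
Up to additive constants, $\alpha_3$, $\alpha_4$ and $\alpha_5$ are $\log\log x$, $\log^*x$ and $\frac12\log^*x$. Here $\log^*x$ counts the logarithms needed to bring $x$ down to $1$.

A link distribution is {\it laddered} if there is an integer $q\ge1$ such that, for every large integer $x$, there are positive integers $y_1,\dots,y_q$ with
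\begin{equation}
\mu[y_i,x]\ge y_{i-1}^{-q}\ \ (1\le i\le q),\qquad y_q\ge x^{1/q},\label{ladder}
\end{equation}
where $y_0=m(x)$. Such a distribution has infinite mean, since otherwise $y_0,y_1,\dots,y_q$ would in turn be bounded. A power law is laddered exactly when $\gamma\le2$; in that case take $q=2$ and $y_1=y_2=\lceil x/2\rceil$.

We can now state the results.

{\it Theorem 1.} The following are equivalent.

(a) The distribution $p$ is laddered.

(b) Some growing network keeps the form $p$ and satisfies some $(D,\delta)$ constraint.

(c) The rounded sequences with $K=\lfloor N^{1/5}\rfloor$ are realized, up to one stub, by simple graphs in which all distances are bounded by a constant.

(d) In the random graphs with these sequences, $u$ and $v$ are within some fixed distance with probability tending to one.

{\it Theorem 2.} Let $D\ge3$ and $\eta=1-\sqrt{1-\delta}$. A network that keeps the form $p$ under the $(D,\delta)$ constraint satisfies
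\begin{eqnarray}
m(x)&\ge&\eta C^{-1}\alpha_D(x)-O(1),\label{lowm}\\
M_1&\ge&\eta C^{-2}\alpha_D(N)-O(1).\label{lowM}
\end{eqnarray}
Conversely, for every $D\ge3$ there are a distribution $p$ and simple graphs that keep its form with $C=1$, have all distances at most $D$, and have $M_1=\alpha_D(N)+O(1)$.

{\it Theorem 3.} Let $D\ge3$. Random graphs that keep the form $p$ under the $(D,\delta)$ constraint satisfy $\log M_1=\Omega(\alpha_D(N))$. Conversely, for every $\delta<1$ there is a $p$ for which random graphs with $C=1$ satisfy the constraint and have $\log M_1=O(\alpha_D(N))$.

We prove the lower bounds first, then give the matching constructions, and finally prove Theorem 1.

Some elementary estimates are used throughout. Let $S(x)$ be the expected number of stubs on nodes of degree greater than the integer $x\ge1$. Since $S(x)=xN_{x+1}+\sum_{k>x}N_k$ and $NM_1=\sum_kN_k$, Eq.~(\ref{form}) gives
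\begin{eqnarray}
&&S(x)\le CN\mu(x,K],\label{S}\\
&&m(K)/C-3\le M_1\le1+Cm(K).\label{mean}
\end{eqnarray}
For the rounded sequence we also have $S(x)\ge N\mu(x,K]-2K$, even after a stub is dropped. A ball of radius $D$ holds at most $(K+1)^D$ nodes, so the constraint forces
\begin{equation}
K\ge(\delta N)^{1/D}-1.\label{cut}
\end{equation}
In a random graph, two disjoint sets of $s$ and $s'$ unpaired stubs fail to be linked with probability at most
\begin{equation}
\exp[-ss'/(2NM_1)].\label{pair}
\end{equation}
Indeed, pairing the first set takes at least $s/2$ steps. Until the second set is hit, each step hits it with probability at least $s'/(NM_1)$.

We also need two facts about the hierarchy. First, for $r\ge3$,
\begin{equation}
\Phi_r(n+1)\ge\Phi_r(n)^2,\qquad\Phi_r(n)\ge2^{2^n}.\label{square}
\end{equation}
This is clear for $r=3$, and follows inductively for $r\ge4$ from $\Phi_{r-2}(z)\ge2^{z+1}\ge z^2$. Hence $\alpha_r(x^2)\le\alpha_r(x)+1$. Second, if $\psi(x)=\Phi_r(x^c)$ with integers $r\ge2$, $c\ge4$ and $x\ge2$, then
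\begin{equation}
\psi^{(t)}(x)\le\Phi_{r+2}(x^{2c}+t).\label{absorb}
\end{equation}
To see this, note that $\Phi_r(z)^a\le\Phi_r(2az)$ for positive integers $a,z$, directly for $r=2$ and by (\ref{square}) otherwise. Thus $\psi(x)^{2c}\le\Phi_r(4cx^c)\le\Phi_r(x^{2c})$. Iterating gives $\psi^{(t)}(x)\le\Phi_r^{(t)}(x^{2c})$, and $x^{2c}\le\Phi_{r+2}(x^{2c})$ then gives (\ref{absorb}).

The lower bounds come from one inequality, which holds for any wiring. Write $j=\lfloor D/2\rfloor$.

{\it Lemma 1.} Assume (\ref{form}) and the constraint. Let $x_1\le\dots\le x_j$ be positive integers, and let $f$ be the probability that $u$ has a neighbor of degree greater than $x_1$. Then
\begin{equation}
f\ge\eta-\epsilon-\sqrt R,\label{barrier}
\end{equation}
where
\begin{eqnarray*}
\epsilon&=&C\sum_{i=2}^jx_{i-1}^{\,j}\,\mu(x_i,N],\\
R&=&\frac{1+DM_1X}{N},\qquad X=\prod_{i=1}^{D-1}x_{\min(i,D-i)}.
\end{eqnarray*}

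{\it Proof.} Call a node slow if, for $i=1,\dots,j$, every node at distance $i$ from it has degree at most $x_i$. A node that first fails this test at $i\ge2$ is the start of a path whose inner nodes have degrees at most $x_1,\dots,x_{i-1}$ and whose last node has degree above $x_i$. Counting from the last node, the expected number of such paths is at most $S(x_i)x_{i-1}\cdots x_1$. By (\ref{S}), $u$ is slow with probability at least $1-f-\epsilon$. By Jensen's inequality, the probability that $u$ and $v$ are both slow is at least the square of the probability that $u$ is.

On a shortest path of length $l\le D$ between two slow nodes, the $i$th inner node has degree at most $x_{\min(i,l-i)}$. Choosing the length, the first stub and then each further link, we find at most $DNM_1X$ such paths in expectation. Adding the case $u=v$, the nodes $u,v$ are both slow and within distance $D$ with probability at most $R$. They are farther apart than $D$ with probability at most $1-\delta$. Hence $1-f-\epsilon\le\sqrt{1-\delta+R}$, which implies (\ref{barrier}). $\Box$

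Next we find a size $N$ at which $\epsilon$ and $R$ are both small. The tool is a nested form of the pigeonhole argument behind the finite convergence principle \cite{tao}.

{\it Lemma 2.} Fix an integer $q\ge2$. For each $D\ge4$ there is an integer $c\ge4$ such that $H(x)=\Phi_{D-2}(x^c)$ has the following property. If $x\ge2$ is an integer and $m(H(x))\le x$, there are integers $x=x_1\le\dots\le x_j\le N\le H(x)$ with
\begin{equation}
\mu(x_i,N]\le x_{i-1}^{-q}\qquad(2\le i\le j),
\end{equation}
where $N=x_jx_{j-1}^q$ for even $D$ and $N=x_j^q$ for odd $D$.

{\it Proof.} Let $\psi(y)=yx^q$ if $D=4$, and $\psi(y)=y^q$ if $D=5$. If $D\ge6$, let $\psi$ be the function $H$ already obtained for $D-2$. Starting from $x$, iterate $\psi$ a total of $x^{q+1}$ times. For a suitable $c$ the last iterate is at most $H(x)$. For $D=4$ and $5$ this is because the iterate is singly or doubly exponential in a power of $x$, and for $D\ge6$ it follows from (\ref{absorb}).

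Consecutive iterates bound $x^{q+1}$ disjoint intervals of total $\mu$-weight at most $x$. One of them, $(y,\psi(y)]$, has weight at most $x^{-q}$. Put $x_2=y$. For $D=4,5$ take $N=\psi(y)$. For $D\ge6$ we have $m(\psi(y))\le y$, so the case $D-2$, applied at $y$, supplies $x_2,\dots,x_j$ and $N\le\psi(y)$. $\Box$

{\it Proof of the lower bounds in Theorems 2 and 3.} For $D\ge4$ take $H$ from Lemma 2 with $q=D+1$. For $D=3$ take $H(x)=x^2\lceil\log x\rceil^2$. Let $x$ be large and suppose that $m(H(x))\le\log x$. Apply Lemma 1 to the $x_i$ and $N$ of Lemma 2, or to $x_1=x$ and $N=H(x)$ if $D=3$.

Then $\epsilon=O(1/x)$, and $M_1=O(\log x)$ by (\ref{mean}). We have $X\le x_j^{D-1}$ always, and $X\le x_{j-1}^{D-2}x_j$ for even $D$. In every case $R=O(1/\log x)$. So at some size $N\in[x,H(x)]$,
\begin{equation}
f\ge\eta-O\big((\log x)^{-1/2}\big).\label{key}
\end{equation}

Fix a large $t_0$ and put $t_{n+1}=H(t_n)$. Then
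\begin{equation}
2^{2^n}\le t_n\le\Phi_D(n+O(1)).\label{tn}
\end{equation}
The lower bound holds because $H(x)\ge x^2$. The upper bound is (\ref{absorb}) if $D\ge4$. If $D=3$, it follows from $\log t_{n+1}=2(1+O(2^{-n/2}))\log t_n$.

For any wiring, $f\le S(x)/N\le C\mu(x,H(x)]$. So for each $n$, either $m(t_{n+1})>\log t_n\ge2^n$, or (\ref{key}) gives
\begin{equation}
m(t_{n+1})\ge m(t_n)+\eta/C-O(2^{-n/2}).
\end{equation}
By induction $m(t_n)\ge n\eta/C-O(1)$, and (\ref{tn}) gives (\ref{lowm}). Since $\alpha_D(K)=\alpha_D(N)-O(1)$ by (\ref{cut}) and (\ref{square}), Eq.~(\ref{mean}) gives (\ref{lowM}).

For random graphs, fix $b$ with $Cp(b,\infty)\le\eta/4$. A union bound over the stubs of $u$ gives
\begin{equation}
f\le\frac\eta4+\frac{bS(x)}{NM_1-1}.
\end{equation}
Now (\ref{key}) forces $S(x)>0$, so $K>x$. Since $m(x)\to\infty$, Eq.~(\ref{mean}) gives $NM_1-1\ge Nm(x)/(2C)$. With (\ref{S}) we obtain $\mu(x,H(x)]\ge\theta m(x)$, where $\theta=\eta/(4bC^2)$. Thus either $m(t_{n+1})>2^n$ or $m(t_{n+1})\ge(1+\theta)m(t_n)$. Hence $m(t_n)\ge(1+\theta)^{n-1}$, and $\log M_1=\Omega(\alpha_D(N))$ follows as before. $\Box$

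We turn to the constructions. To wire a network deliberately, we build a sparse skeleton with short distances and then use up the remaining stubs by the standard switching of links.

{\it Lemma 3.} Let $p$ have infinite mean, and suppose that $K\to\infty$, $K=o(N)$ and $\mu(N^{1/4},K]=O(1)$. Let $T$ be a simple graph with $O(N)$ links whose degrees do not exceed those of the rounded sequence. For large $N$, $T$ extends to a simple graph that realizes this sequence up to one stub.

{\it Proof.} Call a node a hub if its prescribed degree exceeds $N^{1/4}$. Hubs own $O(N)$ stubs, so $T$ and the links needed to fill all hubs use at most $AN$ stubs, for some constant $A$. Fix $b$ with $m(b)\ge A+3$. Nodes of degree at most $b$ own at least $(A+1)N$ stubs. While the hubs are being filled, at least $N/b>K$ of these nodes therefore have a free stub, and an unfilled hub can always be joined to a new one.

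Among the simple extensions of $T$ that fill all hubs and exceed no prescribed degree, take one with the most links. Its nodes with free stubs are mutually adjacent, so there are $O(N^{1/2})$ free stubs. Since $M_1\to\infty$, the number of links divided by $N$ diverges.

Suppose that two stubs are free, at nodes $a$ and $a'$, possibly equal. These nodes and their neighbors number $O(N^{1/4})$, so they own $O(N)$ stubs. Some link $ww'$ outside $T$ avoids all of them. Replacing it by $aw$ and $a'w'$ increases the number of links, a contradiction. $\Box$

Placing an {\it atom} of weight $w$ at $y$ will mean adding $w/y$ to $p_y$, and hence $w$ to the truncated mean. In the rounded sequence, atoms at $y\le K$ supply disjoint {\it pools} of $\lfloor Nw/y\rfloor$ nodes of degree $y$, even if their positions coincide. The atoms below are indexed by $n\ge n_0$, with $n_0$ so large that their total probability is less than one. The remaining probability goes to $p_1$.

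{\it Proof of the converse in Theorem 2.} For $D=3$, place weight $1+n^{-2}$ at $y_n=n^7\Phi_3(n)$. If $n^3y_n\le N<(n+1)^3y_{n+1}$, take $K=y_n$. Then $N\le2K^2/n^4$ for large $n$, so the pool at $K$ has $h\le4K/n^4$ nodes. Join them in a clique. They retain at least
\[
h(K-h)\ge N(1+n^{-2}-n^{-3})(1-4n^{-4})\ge N
\]
stubs, so every other node can be attached to one of them. All distances are then at most $3$.

For $D\ge4$, let $\rho\in\{2,3\}$ have the parity of $D$, and let $r$ run over $D,D-2,\dots,\rho$. Place an atom at each $\Phi_r(n)^4$, of weight $1+n^{-2}$ if $r=D$ and of weight $n^{-2}$ if $r<D$. For a given $N$ set
\begin{eqnarray}
&&\ell=\alpha_\rho(N),\qquad K=\lfloor N/\ell^3\rfloor,\nonumber\\
&&\nu_r=\alpha_r(K^{1/4}),\quad z_r=\Phi_r(\nu_r),\quad y_r=z_r^4\le K.\label{scales}
\end{eqnarray}
Every $\nu_r$ diverges, $\nu_r\le\ell$, and $\nu_\rho\ge\ell/5$ for large $N$. By the maximality of $\nu_r$ we have $K^{1/4}<\Phi_{r-2}(z_r)$, which gives
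\begin{equation}
\nu_{r-2}<z_r\ \ (r\ge4),\qquad y_2>K/16,\qquad y_3^2>K,\label{rungs}
\end{equation}
the last two for $\rho=2$ and $\rho=3$ respectively.

Layer $r$ consists of $h_r$ nodes from the pool of the atom $(r,\nu_r)$, where
\[
h_D=\lceil N/(y_D-1)\rceil,\qquad h_r=\lceil2h_{r+2}/y_r\rceil\ \ (r<D).
\]
By induction $h_r\le3N/y_r$, so $h_{r+2}\le3N/\nu_r^4$ by (\ref{rungs}). The pools are large enough, because $y_r\le K\le N/\nu_r^3$ and
\begin{eqnarray*}
h_Dy_D&\le&N(1+2/y_D)+K\le N(1+\nu_D^{-2}),\\
h_ry_r&\le&6N\nu_r^{-4}+N\nu_r^{-3}\le N\nu_r^{-2}\quad(r<D).
\end{eqnarray*}
Attach every node outside the layers to layer $D$, using at most $y_D-1$ stubs of each node there. For $r<D$, attach every node of layer $r+2$ to layer $r$, using at most half the stubs of each node there. There are $j$ layers, so every node is within $j$ steps of layer $\rho$.

Finally, $h_{\rho+2}=O(N/\ell^4)=o(K)$. If $D$ is even, (\ref{rungs}) gives $h_2=1$, and all distances are at most $2j=D$. If $D$ is odd, it gives $h_3=o(y_3)$. The unused stubs of layer $3$ then suffice to make it a clique, and all distances are at most $2j+1=D$.

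For every $D\ge3$ the skeleton has $O(N)$ links. The atoms of weight $n^{-2}$ have finite total weight, and by (\ref{square}) only $O(1)$ of the others lie in $(N^{1/4},N]$. So Lemma 3 applies, and the resulting graphs satisfy (\ref{form}) with $C=1$. Also $m(K)=\alpha_D(N)+O(1)$, and (\ref{mean}) completes the proof. $\Box$

{\it Proof of the converse in Theorem 3.} Fix $B>2/(1-\delta)$ and use rounded sequences.

For $D=3$, place weight $B^n$ at $\lceil2^{(3/2)^n}\rceil$ and take $K=\lfloor N^{9/10}\rfloor$. Then $\log M_1=O(\alpha_3(N))$. The last atom not exceeding $K$ lies above $K^{2/3}$, so by (\ref{pair}) its pool is a clique with probability $1-o(1)$. This pool owns a fraction at least $1-1/B-o(1)$ of all stubs. Hence $u$ and $v$ are both adjacent to it with probability at least $1-2/B-o(1)$, which exceeds $\delta$ for large $N$.

For even $D\ge4$, keep the atoms and the notation (\ref{scales}), but give the atoms with $r=D$ weight $B^n$. Then
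\[
M_1\le B^{\nu_D+1}/(B-1)+O(1),
\]
so $\log M_1=O(\alpha_D(N))$, and $M_1\le z_D^{1/2}$ by (\ref{square}). Also $z_{r+2}\le z_r$, since $z_{r+2}$ is a value of $\Phi_r$ not exceeding $K^{1/4}$. Let $P_r$ be the whole pool of the atom $(r,\nu_r)$ for $r\ge4$, and let $P_2$ be a single node of the pool $(2,\nu_2)$.

By (\ref{rungs}), $P_{r-2}$ owns $\Omega(N/z_r^3)$ stubs for each $r\ge4$. Call a node of $P_r$ stuck if it has no neighbor in $P_{r-2}$. It has $z_r^4$ stubs, so by (\ref{pair}) it is stuck with probability $\exp[-\Omega(z_r^{1/2})]$. Whatever the pairing, at most $y_ry_{r+2}\cdots y_D\le z_r^{2D}$ nodes can reach it by stepping successively into $P_D,P_{D-2},\dots,P_r$. So the probability that $u$ can reach any stuck node in this way tends to zero.

On the other hand, $u$ has a neighbor in $P_D$ with probability at least $1-1/B-o(1)$. With that probability, up to $o(1)$, it is within $D/2$ steps of $P_2$. The same holds for $v$, so the constraint is met.

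For odd $D\ge5$, use the construction for $D-1$. Starting from $\Phi_3\le\Phi_2\circ\Phi_2$, induction over odd $D$ gives $\Phi_D(n)\le\Phi_{D-1}(2n)\le\Phi_{D-1}(\Phi_{D-1}(n))$. Hence $\alpha_{D-1}\le2\alpha_D+1$, as required. $\Box$

{\it Proof of Theorem 1.} Each of (c) and (d) implies (b).

Assume (b), with $D\ge3$ without loss of generality, and put $q=D+1$. By (\ref{lowm}), $x_0=m(N)$ diverges. Let $x_i$ be the largest integer with $\mu[x_i,N]\ge x_{i-1}^{-q}$, so that $\mu(x_i,N]<x_{i-1}^{-q}$. Since $m(x_1)>x_0-1$ and $m(y)=o(y)$, we have $x_1\ge x_0$ for large $N$. The defining rule is monotone, so the whole sequence is nondecreasing.

In Lemma 1 both $f$ and $\epsilon$ now tend to zero, so $R$ stays bounded away from zero. Therefore $N=O(M_1X)=O(x_j^D)$. Thus $x_q^q\ge N$ for large $N$, and $x_1,\dots,x_q$ satisfy (\ref{ladder}) at $x=N$. This proves (a).

Now assume (a). Let $K=\lfloor N^{1/5}\rfloor$ and $M=m(K)$, so that $M\to\infty$. Call an integer $y$ a {\it move} if
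\[
w=\mu[y,K]\ge K^{-1/2},\qquad g=wy/(10M)\ge M .
\]
The move may be applied to a number $s$ if $sw\ge M^2/2$, and it replaces $s$ by $gs$. Note that $y\ge10M$, and that the nodes of degree at least $y$ own at least $3Nw/4$ stubs. We claim that a bounded number of moves takes $s=M$ beyond $N$.

Let $y_*$ be the largest integer with $\mu[y_*,K]\ge M/2$. Then $m(y_*)>M/2$, so $y_*/M\to\infty$. Thus $y_*$ is a move, and it applies to every $s\ge M$. Take $y_1,\dots,y_q$ from (\ref{ladder}) at $x=K$, and put $Y_i=\max(M,y_1,\dots,y_i)$.

We show by induction on $i$ that, for every fixed integer $a$, a bounded number of moves reaches $s\ge Y_i^a$. For $i=0$, repeat $y_*$. If $Y_{i+1}\le Y_i^{2q+4}$, the statement for $i+1$ follows from that for $i$. Otherwise $y=y_{i+1}$ equals $Y_{i+1}$, and
\[
w\ge Y_i^{-q}\ge y^{-1/2}\ge K^{-1/2},\quad g\ge yY_i^{-q-2}\ge y^{1/2}\ge M.
\]
So $y$ is a move. It applies once $s\ge Y_i^{q+2}$, and $2a$ applications give $s\ge Y_{i+1}^a$. Since $Y_q\ge K^{1/q}$, the case $i=q$, $a=6q$ proves the claim.

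For (c) we use a greedy tree, as in \cite{ch}. Number the nodes so that $d_1\ge d_2\ge\cdots$. The parent of node $t\ge2$ is the least $r$ with $\sum_{i\le r}(d_i-1)\ge t-1$. Since $M_1\ge2$, we have $r<t$, and no prescribed degree is exceeded.

Associate $s=N/(t-1)$ with node $t$. If $y$ is a move and $sw\ge4$, the sum of $d_i-1$ over nodes of degree at least $y$ is at least $3Nw/8\ge t-1$. So the parent is one of these nodes, and $(r-1)(y-1)<t-1$. Passing to the parent therefore multiplies $s$ by at least $y-1\ge g$. One step, with $y=y_*$, gives $s\ge M$. By the claim, a bounded number of further steps gives $s>N$, which means $t=1$. The tree has bounded height, and Lemma 3 gives (c).

For (d) we reveal the pairing outward from $u$. Nodes of degree at most $M+1$ own at most $N(1+m(M+1))+2K=o(NM)$ stubs. So with probability $1-o(1)$, the first neighbor of $u$ provides $s=M$ unpaired stubs. We follow the moves of the claim, holding $\lceil s\rceil$ unpaired stubs at each stage, and stop once we hold $N^{2/3}$ of them.

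To carry out a move, pair the held stubs one at a time. This takes at least $s/2$ steps. All nodes touched in the exploration own $O(N^{2/3}K)=o(Nw)$ stubs, and there are at most $2NM$ stubs in all. Hence each step reaches an untouched node of degree at least $y$ with conditional probability at least $w/(4M)$. The number of such steps dominates a binomial variable of mean at least $sw/(8M)\ge M/16$. With probability $1-o(1)$ it is at least $sw/(9M)$. The new nodes then have at least
\[
(y-1)sw/(9M)-\lceil s\rceil\ge gs
\]
unpaired stubs, so the move succeeds.

Thus with probability $1-o(1)$ we obtain $N^{2/3}$ unpaired stubs within bounded distance of $u$. The node $v$ is untouched with probability $1-o(1)$, and we repeat the exploration from it. If it hits a stub held for $u$, we are done. Otherwise (\ref{pair}) links the two final sets with probability $1-o(1)$, because $N^{4/3}/(NM)\to\infty$. This proves (d). $\Box$

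We return to the question of scale-free form. The argument of \cite{pl} assumes that the mean degree varies only weakly with size. Under that assumption the interval from $2$ to $3$ collapses to a point.

{\it Corollary.} If a network keeps the form $p$ under a $(D,\delta)$ constraint and $M_1=N^{o(1)}$, then
\begin{equation}
\limsup_{x\to\infty}\frac{\log p(x,\infty)}{\log x}=-1 .\label{exponent}
\end{equation}
In particular, $p_k=k^{-\gamma+o(1)}$ is possible only for $\gamma=2$.

{\it Proof.} By (\ref{mean}) and (\ref{cut}), $m(x)=x^{o(1)}$. Therefore
\[
p(x,\infty)\le\sum_{i\ge0}\frac{m(2^{i+1}x)}{2^ix}=x^{-1+o(1)} .
\]
If the upper limit were below $-1$, the mean of $p$ would be finite, contrary to Theorem 1. $\Box$

The upper limit cannot be replaced by a limit, even for random graphs. In the example for $D=3$ in Theorem 3, the mean degree is at most a power of $\log N$, while the ratio in (\ref{exponent}) oscillates between $-1$ and $-3/2$. So the constraint does not force a power law.

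For the metabolic networks of \cite{jeong}, Ref.~\cite{pl} reports an average distance near $3.4$ and a mean degree growing like $\log N$, and treats the latter growth as negligible. Our results show that some such growth is unavoidable. An average distance that stays at $3.4$ implies the constraint with $D=3$. A link distribution of fixed form then requires $M_1=\Omega(\log\log N)$ under any wiring, and $M_1\ge(\log N)^c$ for some $c>0$ under random wiring. A logarithmic mean degree is also what $p_k\propto k^{-2}$ produces with a power-law cutoff. These statements are asymptotic, and networks of a few hundred nodes cannot test them.

We have characterized the link distributions that are compatible with bounded diameter. For every $D\ge3$ we have found the least growth of the mean degree, to within an additive constant for the best wiring and a constant factor in the exponent for random wiring. As in \cite{pl}, the graphs at different sizes are not required to contain one another. The lower bounds hold whether or not they do, and we leave open whether growth that never removes a link can attain them.

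\begin{references}
\bibitem{jeong} H. Jeong, B. Tombor, R. Albert, Z. N. Oltvai and A.-L. Barab\'asi, Nature {\bf 407}, 651 (2000).
\bibitem{la} R. M. Lukose and L. A. Adamic, {\it Random networks growing under a diameter constraint}, cond-mat/0301034.
\bibitem{lkf} J. Leskovec, J. Kleinberg and C. Faloutsos, {\it Graph evolution: densification and shrinking diameters}, ACM Trans. Knowl. Discov. Data {\bf 1}, no. 1 (2007).
\bibitem{pl} A. R. Puniyani and R. M. Lukose, {\it Growing random networks under constraints}, arXiv preprint (July 2001).
\bibitem{nsw} M. E. J. Newman, S. H. Strogatz and D. J. Watts, Phys. Rev. E {\bf 64}, 026118 (2001).
\bibitem{cl} F. Chung and L. Lu, Proc. Natl. Acad. Sci. USA {\bf 99}, 15879 (2002).
\bibitem{ch} R. Cohen and S. Havlin, Phys. Rev. Lett. {\bf 90}, 058701 (2003).
\bibitem{hhz} R. van der Hofstad, G. Hooghiemstra and D. Znamenski, Electron. J. Probab. {\bf 12}, 703 (2007).
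\bibitem{hk} R. van der Hofstad and J. Komj\'athy, {\it When is a scale-free graph ultra-small?}, arXiv:1611.03639.
\bibitem{ehhz} H. van den Esker, R. van der Hofstad, G. Hooghiemstra and D. Znamenski, Extremes {\bf 8}, 111 (2005); see also math/0407091.
\bibitem{bls} I. Benjamini, R. Lyons and O. Schramm, {\it Unimodular random trees}, Ergodic Theory Dynam. Systems {\bf 35}, 359 (2015).
\bibitem{ddpw} D. Dolev, C. Dwork, N. Pippenger and A. Wigderson, in {\it Proc. 15th ACM Symposium on Theory of Computing} (1983), p. 42.
\bibitem{as} N. Alon and B. Schieber, {\it Optimal preprocessing for answering on-line product queries}, Technical Report, Tel Aviv University (1987).
\bibitem{lms} H. Le, L. Milenkovi\'c and S. Solomon, {\it Sparse Euclidean spanners with tiny diameter: a tight lower bound}, arXiv:2112.09124.
\bibitem{tao} T. Tao, {\it Structure and Randomness} (American Mathematical Society, 2008).
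\end{references}

\end{document}
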